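\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[Brown measures and singular values]
{The Brown measures of operators\\ with prescribed singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a positive operator in a $\mathrm{II}_1$ factor $\M$. We
classify the Brown measures of the operators $T\in\M$ with $|T|=A$.
As a consequence, Brown's version of the Weyl inequalities gives all
the relations between the Brown measure of an operator and its
singular values. This extends Horn's theorem on matrices to every
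$\mathrm{II}_1$ factor.
\end{abstract}

\maketitle

\section{Introduction}
Let $\M$ be a $\mathrm{II}_1$ factor with tracial state $\tau$, and let
$T\in\M$. The singular values $s_t(T)$, $0\leq t<1$, form the
nonincreasing right continuous function that has the same distribution
as $|T|$. The eigenvalues are replaced by the Brown measure $\mu_T$,
the probability measure on $\CC$ such that
$$\tau(\log|T-\lambda|)=\int\log|z-\lambda|\,d\mu_T(z)
\qquad(\lambda\in\CC).$$

For matrices, Weyl~\cite{We} bounded the products of eigenvalues by
the products of singular values, and Horn~\cite{Ho} proved that Weyl's
relations are the only ones. Brown~\cite{Br} extended Weyl's theorem
to von Neumann algebras with a trace. Several other inverse problems of
matrix theory have since been solved for $\mathrm{II}_1$ factors.
Ravichandran~\cite{Ra} proved the Schur--Horn theorem, Kennedy and
Skoufranis~\cite{KS} proved Thompson's theorem on diagonals and
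singular values, and the singular values of products are treated
in~\cite{BCDL}. To our knowledge, the converse of Brown's inequalities
has remained open. The closest results compute $\mu_T$ from the polar
decomposition for special operators, such as $R$-diagonal
operators~\cite{HL} and weighted shifts~\cite{DS}. Here we prove the
converse in every $\mathrm{II}_1$ factor. We deduce it from the solution
of a finer problem, in which the operator $|T|$ itself is prescribed.

\begin{deff}
Let $A\in\M$ be positive, and let $\nu$ be a compactly supported Borel
probability measure on $\CC$. The {\it defect} of the pair $(A,\nu)$ is
the function
$$D(c)=\tau\big((\log A-c)_+\big)-\int(\log|z|-c)_+\,d\nu(z),
\qquad c\in\RR,$$
where $x_+=\max(x,0)$. The {\it contact set} $C$ consists of all $r>0$
such that $D(\log r)=0$ and $r$ is not an eigenvalue of $A$.
\end{deff}

The operators $T$ with $|T|=A$ are the products $UA$ with $U\in\M$
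unitary. Our main result describes their Brown measures.

\begin{thm}\label{main}
There exists a unitary $U\in\M$ with $\mu_{UA}=\nu$ if and only if the
following conditions hold.
\begin{enumerate}
\item[(a)] $D(c)\geq 0$ for all $c\in\RR$.
\item[(b)] $\int\log|z|\,d\nu(z)=\tau(\log A)$, where both sides may
be $-\infty$.
\item[(c)] Let $q=1_C(A)$. There is a normal operator $N\in q\M q$
with $|N|=Aq$ whose distribution with respect to $\tau$ is the
restriction of $\nu$ to $\{z:|z|\in C\}$.
\end{enumerate}
\end{thm}

Under condition (a) the distributions of $A$ and $|z|$ agree on $C$
(Lemma~\ref{contact}). Thus (c) is void when $q=0$. This happens, for
example, if $A$ is diagonalizable, if $\nu$ is carried by countably
many circles centred at $0$, or if $D(\log|z|)>0$ for $\nu$-almost all
$z\neq 0$. The condition also disappears when only the singular values
are prescribed, and we obtain Horn's theorem.

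\begin{corollary}\label{horn}
Let $s:[0,1)\to[0,\infty)$ be nonincreasing and right continuous. Let
$\nu$ be a compactly supported probability measure on $\CC$, and let
$\lambda_t$ be the nonincreasing rearrangement of $|z|$ with respect to
$\nu$. There exists $T\in\M$ with $s_t(T)=s_t$ and $\mu_T=\nu$ if and
only if
$$\int_0^t\log\lambda_u\,du\leq\int_0^t\log s_u\,du
\qquad(0<t\leq 1),$$
with equality for $t=1$.
\end{corollary}
\begin{proof}
For a nonincreasing function $\beta:[0,1)\to[-\infty,\infty)$ we have
\begin{equation}\label{legendre}
\int_0^t\beta=\inf_c\Big(ct+\int_0^1(\beta-c)_+\Big),\qquad
\int_0^1(\beta-c)_+=\sup_t\Big(\int_0^t\beta-ct\Big).
\end{equation}
So the stated relations are equivalent to (a) and (b) for any positive
$A$ with singular values $s_t$, and they are necessary. For the
converse choose a trace preserving embedding
$L^\infty([0,1)^2)\subset\M$, and put $A(t,u)=s_t$. Disintegrating $\nu$
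with respect to $|z|$, we find a Borel function $\varphi(r,u)$ with
$|\varphi(r,u)|=r$ such that $\varphi(r,\cdot)$ is distributed as $z$
given $|z|=r$. By Lemma~\ref{contact}, the function $\varphi(s_t,u)$ on
the set $\{s_t\in C\}$ satisfies (c).
\end{proof}

\begin{rem}
The theorems of~\cite{Ra} and~\cite{KS} concern norm closures of
orbits, so they correspond to Corollary~\ref{horn}.
Theorem~\ref{main} describes the orbit itself. For $\nu=\delta_0$ we
prove more: $UA$ is quasinilpotent for some unitary $U$ if and only if
$\tau(\log A)=-\infty$ (Proposition~\ref{qn}).
\end{rem}

Condition (c) cannot be dropped. Let $\nu$ be the uniform measure on
the unit disc, and let $A$ have the same distribution as $|z|$. Then (a)
and (b) hold, $D=0$, and $q=1$. If $\M$ has separable predual, we may
choose $A$ to generate a maximal abelian subalgebra. A normal $N$ with
$|N|=A$ is then a function of $A$. Its distribution is carried by a set
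that meets each circle $|z|=r$ in at most one point, so it differs from
$\nu$. Hence the set of measures $\mu_{UA}$ is not determined by the
distribution of $A$.

In Section~\ref{nec} we prove that the conditions are necessary. In
Sections~\ref{nonzero} and~\ref{zero} we construct the operators. As in
Horn's proof, we build a triangular form from $2\times2$ steps, and as
in~\cite{Ra,KS}, we exhaust the identity by infinitely many steps. The
example shows where the difficulty lies: $A$ may have no multiplicity,
and so the inequalities must be kept strict throughout.

\section{Preliminaries}
On a corner $q\M q$ we use the restriction of $\tau$ without
normalizing it. Functions, spectra and Brown measures of elements of
$q\M q$ are computed in $q\M q$. In particular, such a Brown measure has
mass $\tau(q)$. We write $\ell(z)=\log|z|$. A projection $P$ is
{\it invariant} for $T$ if $TP=PTP$. We use the following known facts.

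\begin{enumerate}
\item[(B1)] $\int\ell\,d\mu_T=\tau(\log|T|)$, and
$\tau(\log|ST|)=\tau(\log|S|)+\tau(\log|T|)$. The measure $\mu_T$ is
carried by the spectrum of $T$, and for normal $T$ it is the
distribution of $T$; see~\cite{FK,Br}.
\item[(B2)] If $P$ is invariant for $T$, then
$\mu_T=\mu_{TP}+\mu_{(1-P)T(1-P)}$; see~\cite{Br,HS07}. Comparing
masses, we deduce that Brown measures add over countable direct sums.
\item[(B3)] For every Borel set $Z\subset\CC$ there is an invariant
projection $P\in\M$ with $\mu_{TP}=\mu_T|_Z$; see
\cite[Theorem~1.1]{HS09}.
\end{enumerate}
We say that $T$ has {\it nonzero determinant} if
$\tau(\log|T|)>-\infty$.

Every compactly supported measure of mass $\tau(q)$ is the distribution
of a normal element of $q\M q$. If $A\in q\M q$ is positive, there is a
trace preserving embedding $L^\infty(0,\tau(q))\subset q\M q$ under
which $A$ is the function $s_t(A)$. We fix such an embedding, identify
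measurable sets with projections, and put $\beta(t)=\log s_t(A)$. The
Lebesgue measure of a set $E$ is denoted by $|E|$.

A {\it pair} $(A,\nu)$ consists of a positive $A\in q\M q$ and a
compactly supported measure $\nu$ of mass $\tau(q)$. Its defect and
contact set are defined as above. The pair is {\it realizable} if
$\nu=\mu_{UA}$ for a unitary $U\in q\M q$. The {\it direct sum} of
countably many uniformly bounded pairs $(A_i,\nu_i)$ in orthogonal
corners is $(\sum A_i,\sum\nu_i)$. By (B2), a direct sum of realizable
pairs is realizable.

Let $\alpha$ be the distribution of $\log A$ on $\RR$, and let
$\tilde\nu$ be the image of $\nu|_{\CC\setminus\{0\}}$ under $\ell$.
Then $D$ is a difference of convex functions, it vanishes for large
$c$, and $D''=\alpha-\tilde\nu$ in the sense of distributions.

\begin{lemma}\label{contact}
If $D\geq0$, then $\alpha$ and $\tilde\nu$ agree on $\log C$ and have no
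atoms there.
\end{lemma}
\begin{proof}
At a zero $c$ of $D$ we have $D'(c+)\geq0\geq D'(c-)$, so
$\tilde\nu(\{c\})\leq\alpha(\{c\})$. This proves the second assertion.
For a component $I=(a,b)$ of $\{D>0\}$ we have
$$(1_ID)''=1_ID''+D'(a+)\delta_a-D'(b-)\delta_b,$$
where the term with $\delta_a$ is absent if $a=-\infty$. The
coefficients of $\delta_a$ and $\delta_b$ are nonnegative, and for
bounded $I$ their sum is $-D''(I)$. Hence we may sum over all $I$, and
we find that $D''$ is purely atomic on $\{D=0\}$. Thus it vanishes on
$\log C$.
\end{proof}

\begin{deff}
Let $A\in q\M q$ be positive. Suppose that $U\in q\M q$ is unitary, that
$P\leq q$ is invariant for $UA$, and that $A'=(q-P)UA(q-P)$ is positive.
We then say that the measure $\nu'=\mu_{UAP}$ is {\it split off} from
$A$, with {\it remainder} $A'$.
\end{deff}

We allow $P=0$ and $P=q$. Clearly $\|A'\|\leq\|A\|$, and by (B1) and
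(B2)
\begin{equation}\label{det}
\tau(\log A)=\int\ell\,d\nu'+\tau(\log A').
\end{equation}
Measures may be split off from the summands of a direct sum
independently. If $\nu''$ is split off from $A'$ by means of $V$ and
$P'$, then $\nu'+\nu''$ is split off from $A$ by means of $(P+V)U$ and
$P+P'$, with the same remainder. In particular, $(A,\nu'+\nu'')$ is
realizable if $(A',\nu'')$ is.

\section{Equality in the Weyl inequalities}\label{nec}
The two integrals in Corollary~\ref{horn} are analogues of the Newton
and Hodge polygons of a matrix, and a matrix decomposes at a vertex
where its polygons touch (see~\cite[Chapter~4]{Ke}). We need a version
of this fact for factors. Its proof also recovers Brown's inequalities.

\begin{prop}\label{necessary}
Let $T\in\M$, $A=|T|$, and $\nu=\mu_T$. Then conditions {\rm(a)},
{\rm(b)} and {\rm(c)} hold.
\end{prop}
\begin{proof}
Condition (b) is part of (B1). Let $r=e^c$. Take an invariant projection
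$P$ with $\mu_{TP}=\nu|_{\{|z|>r\}}$, and put $t=\tau(P)$. Since
$s_u(TP)\leq s_u(A)$, we have
$$\int(\ell-c)_+\,d\nu=\int_0^t(\log s_u(TP)-c)\,du
\leq\int_0^t(\beta-c)\leq\int_0^1(\beta-c)_+.$$
This is (a).

Suppose that $r\in C$. Then both inequalities are equalities. So
$s_u(TP)=s_u(A)\geq r$ for $u<t$, and $s_u(A)\leq r$ for $u>t$. For
$X=A^2-r^2$ this gives $\tau(PX)=\tau(X_+)$, that is,
$$\tau((1-P)X_+)+\tau(PX_-)=0.$$
Both terms vanish, and $X$ is injective, so $P=1_{(r,\infty)}(A)$. Hence
$0=PT^*T(1-P)=(TP)^*\,PT(1-P)$. The element $TP$ of the finite algebra
$P\M P$ is bounded below, and so it is invertible. Therefore
$PT(1-P)=0$, and $P$ commutes with $T$.

Let $\mathcal B$ be the $\sigma$-algebra on $[0,\infty)$ generated by
the intervals $(r,\infty)$ with $r\in C$. For $B\in\mathcal B$ the
projection $1_B(A)$ commutes with $T$, and
\begin{equation}\label{restr}
\mu_{T1_B(A)}=\nu|_{\{|z|\in B\}}.
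\end{equation}
Indeed, both sides are countably additive in $B$, and they agree on
$[0,\infty)$ and on the generating intervals, which form a chain.

Choose a dense sequence $(r_n)$ in $C$, and put
$h=\sum2^{-n}1_{(r_n,\infty)}$. This function is nondecreasing and
$\mathcal B$-measurable. Only countably many of its level sets have more
than one point, so the complement $G$ of their union lies in
$\mathcal B$. Since $G\cap(x,\infty)=G\cap\{h>h(x)\}$, all Borel subsets
of $G$ lie in $\mathcal B$. The interior of a level set contains no
$r_n$, and thus no point of $C$. So $C\setminus G$ is countable, and by
Lemma~\ref{contact} it is negligible for the distributions of $A$ and
$|z|$.

It follows that $q=1_C(A)$ and all spectral projections of $Aq$ commute
with $T$. Write $N=Tq=VAq$ with $V$ unitary in $q\M q$. As $N$ commutes
with the injective element $Aq$ of $q\M q$, so does $V$. Thus $N$ is
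normal, and (\ref{restr}) gives its distribution.
\end{proof}

\section{Operators with nonzero determinant}\label{nonzero}
We call a pair {\it regular} if it satisfies (a) and (b), and
$\tilde\nu$ is purely atomic on the set $\{D=0\}$. Defects add, so a
direct sum of regular pairs is regular. The main part of
Theorem~\ref{main} is the following statement.

\begin{thm}\label{reg}
A regular pair $(A,\nu)$ is realizable if $A$ has nonzero determinant.
\end{thm}

We cut the pair into pieces in which $A$ is close to an operator with
two eigenvalues and $|z|$ is almost constant. From each piece we split
off a fixed proportion of the measure, and then we repeat.

The first step replaces $\tilde\nu$ by a discrete measure. It applies to
any regular pair $(A,\nu)$, and we rescale the trace so that $\nu$ has
mass $1$. Consider the maximal dyadic intervals $[a,b]$ of length at
most $1$ such that $b-a\leq\min_{[a,b]}D$. Their interiors are disjoint
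and cover $\{D>0\}$ up to a countable set. By regularity, $\tilde\nu$ is
purely atomic outside these interiors. Thus $\nu|_{\CC\setminus\{0\}}$
is a countable sum of nonzero measures $\nu_j$ carried by disjoint sets
$Z_j$. Each $Z_j$ is either an annulus $\{a_j<\ell<b_j\}$ given by one
of the intervals, or a circle $\{\ell=a_j\}$; in the latter case put
$b_j=a_j$.

Let $\rho_j$ be the measure on $\{a_j,b_j\}$ with the same mass and
first moment as $\tilde\nu_j$. We write
$\rho_j=\sum_{k\in I_j}m_k\delta_{w_k}$, where $m_k>0$, and the index
sets $I_j$ are disjoint and have one or two elements.

\begin{lemma}\label{discrete}
{\rm(i)} If $0\leq t_k\leq m_k$, and only finitely many $t_k$ are
nonzero, then
\begin{equation}\label{star}
\sum t_kw_k\leq H\Big(\sum t_k\Big),\qquad\text{where }
H(t)=\int_0^t\beta.
\end{equation}
{\rm(ii)} Fix $j$, and let $e_k$, $k\in I_j$, be orthogonal projections
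with $\tau(e_k)=m_k$. Let $A_k\in e_k\M e_k$ be positive with
$\tau(\log A_k)=m_kw_k$. Then $(\sum_{k\in I_j}A_k,\nu_j)$ is a regular
pair with nonzero determinant.
\end{lemma}
\begin{proof}
Replacing $\tilde\nu_j$ by $\rho_j$ does not change the integral of
$(x-c)_+$ if $c\notin(a_j,b_j)$. If $c\in(a_j,b_j)$, the integral
increases strictly, by at most $b_j-a_j\leq D(c)$. Hence
$\sum m_k(w_k-c)_+\leq\int(\beta-c)_+$ for all $c$, and (i) follows from
(\ref{legendre}). In (ii) condition (b) is clear. By Jensen's inequality
$\tau((\log A_k-c)_+)\geq m_k(w_k-c)_+$. So the defect is nonnegative,
and it is positive on $(a_j,b_j)$.
\end{proof}

The next two lemmas belong to measure theory. In the first one, each
set is the shadow of an atom in the sense of Beiglb\"ock and
Juillet~\cite{BJ}, adapted to nonintegrable functions. The second is a
countable form of a theorem of Dvoretzky, Wald and
Wolfowitz~\cite{DWW}, proved by the method of Lindenstrauss~\cite{Li}.

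\begin{lemma}\label{window}
Let $\Omega\subset(0,1)$ be measurable, and let $\beta:\Omega\to\RR$ be
nonincreasing and bounded above. Let $H(t)$ be the integral of $\beta$
over the initial part of $\Omega$ of measure $t$. Suppose that
$\sum m_k\leq|\Omega|$, and that the inequalities $(\ref{star})$ hold
for this $H$. Then there are disjoint sets $E_k\subset\Omega$ with
$$|E_k|=m_k\quad\text{and}\quad\int_{E_k}\beta\geq m_kw_k.$$
If $\int_\Omega\beta=-\infty$, they can be chosen with equality for all
$k$.
\end{lemma}
\begin{proof}
Number the indices $1,2,\dots$, and put $L=|\Omega|$. The function
$g(u)=H(u+m_1)-H(u)$ is continuous from $[0,L-m_1]$ to
$[-\infty,\infty)$, and $g(0)\geq m_1w_1$. Take the largest $u$ with
$g(u)\geq m_1w_1$. Then $g(u)=m_1w_1$ or $u=L-m_1$. Let $E_1$ be the
difference of the initial parts of $\Omega$ of measures $u+m_1$ and $u$.

Let $H'$ be the function attached to $\Omega\setminus E_1$. For
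$t\leq u$ we have $H'(t)=H(t)$. If $u<t\leq L-m_1$, then
$H'(t)=H(t+m_1)-m_1w_1$. Applying (\ref{star}) with $t_1=0$ in the first
case and $t_1=m_1$ in the second, we obtain (\ref{star}) for $H'$ and
the indices $k\geq2$. So we may continue by induction. If
$H(L)=-\infty$, then $g(L-m_1)=-\infty$. Hence $g(u)=m_1w_1$, and the
integral over $\Omega\setminus E_1$ is again $-\infty$.
\end{proof}

\begin{lemma}\label{purify}
Let $f_i\geq0$ be countably many measurable functions on $(0,1)$ with
$\sum f_i=1$. Suppose that $\beta$ is bounded on each set
$\Omega_i=\{f_i>0\}$. Then, up to null sets, there is a partition of
$(0,1)$ into sets $F_i\subset\Omega_i$ with $|F_i|=\int f_i$ and
$\int_{F_i}\beta=\int f_i\beta$.
\end{lemma}
\begin{proof}
Consider the sequences $(g_i)$ such that $0\leq g_i\leq1_{\Omega_i}$,
$\sum g_i\leq1$, $\int g_i=\int f_i$, and $\int g_i\beta=\int f_i\beta$.
They all satisfy $\sum g_i=1$. They form a nonempty convex set, which is
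compact in the product of the weak$^*$ topologies. Let $(g_i)$ be an
extreme point. Suppose that $g_i,g_j\geq\eps>0$ on a set of positive
measure, where $i\neq j$. There is a nonzero function $h$ supported on
this set with $|h|\leq\eps$ and $\int h=\int h\beta=0$. Replacing
$(g_i,g_j)$ by $(g_i\pm h,g_j\mp h)$ contradicts extremality. So the
$g_i$ are the indicator functions of a partition.
\end{proof}

Let $x<w<y$ be real numbers. We say that a pair $(A,\nu)$ is
{\it $\delta$-close to $(x,w,y)$} if it satisfies (b), the operator $A$
is invertible, the spectrum of $\log A$ lies within $\delta$ of
$\{x,y\}$, and $\nu$ is carried by $\{|\ell-w|\leq\delta\}$. A pair is
{\it scalar} if $A$ is a scalar $r>0$ and $\nu$ is carried by the circle
$|z|=r$. A scalar pair is realized by a normal operator.

\begin{prop}\label{cut}
Let $\delta(x,w,y)$ be any positive function of the triples $x<w<y$. A
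regular pair with nonzero determinant is a countable direct sum of
pairs, each of which is scalar or is $\delta(x,w,y)$-close to some
$(x,w,y)$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{window} with $\Omega=(0,1)$. By (b) we have
$\sum m_k=1$ and $\sum m_kw_k=\int\beta>-\infty$. So the sets $E_k$
partition $(0,1)$, and $\int_{E_k}\beta=m_kw_k$ for all $k$. For
$z\in Z_j$ write $\ell(z)$ as a convex combination
$\sum_{k\in I_j}\theta_k(z)w_k$. Then $\int\theta_k\,d\nu_j=m_k$. Put
$$K(z,t)=\sum_{k\in I_j}\theta_k(z)\,m_k^{-1}1_{E_k}(t)
\qquad(z\in Z_j).$$
The measure $d\pi=K(z,t)\,d\nu(z)\,dt$ has marginals $\nu$ and $dt$.
Since $\int K(z,t)\beta(t)\,dt=\ell(z)$, we may define
$$h(z)=\int(\beta(t)-\ell(z))_+K(z,t)\,dt
=\int(\ell(z)-\beta(t))_+K(z,t)\,dt.$$

We now use the standard representation of a centred distribution as a
mixture of two-point distributions. On the set of all $(t,z,t')$ with
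$\beta(t)<\ell(z)<\beta(t')$ and $h(z)>0$ consider the measure
$$d\Pi=h(z)^{-1}K(z,t)K(z,t')\,dt\,d\nu(z)\,dt'.$$
The projection of $(\beta(t')-\ell(z))\,d\Pi$ to the variables $(z,t)$
is $\pi|_{\{\beta<\ell\}}$. The projection of $(\ell(z)-\beta(t))\,d\Pi$
to the variables $(z,t')$ is $\pi|_{\{\beta>\ell\}}$.

Partition the set of increasing triples in $\RR^3$ into countably many
Borel sets $Q_i$, each contained in a cube with some centre $(x,w,y)$
and radius $\delta(x,w,y)$. Restrict $\Pi$ to the set where
$(\beta(t),\ell(z),\beta(t'))\in Q_i$, and let $\pi_i$ be the sum of the
two projections above for this restriction. Their contributions to the
integral of $\beta-\ell$ cancel, so
\begin{equation}\label{mean}
\int(\beta-\ell)\,d\pi_i=0.
\end{equation}
By Fubini's theorem, $\pi|_{\{\beta=\ell\}}$ is the sum of the measures
$\pi|_{\{\beta=\ell=c\}}$ over the countably many $c$ with
$|\{\beta=c\}|>0$. Add these measures to the family $(\pi_i)$. Then
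$\pi=\sum\pi_i$, and (\ref{mean}) holds for all $i$.

Let $\nu^i$ and $f_i\,dt$ be the marginals of $\pi_i$, and let $F_i$ be
given by Lemma~\ref{purify}. By (\ref{mean}), the pairs
$(A1_{F_i},\nu^i)$ satisfy (b). Since $F_i\subset\{f_i>0\}$, they have
the required form.
\end{proof}

The next lemma is an operator version of Horn's theorem for $2\times2$
matrices. It produces the first diagonal entry exactly, although the
operators involved do not commute.

\begin{lemma}\label{two}
Let $x<w<y$ and $\eps>0$. There is $\delta>0$, depending only on these
numbers, with the following property. Let $p_1,p_2$ be orthogonal
projections of equal trace. Let $A$ be a positive invertible element of
the corner of $p_1+p_2$ with $\|\log A-xp_1-yp_2\|\leq\delta$. Then any
measure $\nu$ of mass $\tau(p_1)$ carried by $\{|\ell-w|\leq\delta\}$
can be split off from $A$ with an invertible remainder $A'$ such that
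$$\|\log A'-(x+y-w)\|\leq\eps.$$
\end{lemma}
\begin{proof}
Put $a=e^x$, $r=e^w$, $b=e^y$, $d=ab/r$, and
$h=r^{-1}\sqrt{(b^2-r^2)(r^2-a^2)}>0$. The matrix
$$B_0=\begin{pmatrix}r^2&rh\\ rh&h^2+d^2\end{pmatrix}$$
has eigenvalues $a^2$ and $b^2$. So we may identify the corner with
$M_2(\mathcal R)$, where $\mathcal R\cong p_1\M p_1$, in such a way that
$a^2p_1+b^2p_2=B_0$. Choose a normal $N\in\mathcal R$ with distribution
$\nu$. Then $\|A^2-B_0\|=O(\delta)$ and $\|N^*N-r^2\|=O(\delta)$. Here
and below the implied constants depend only on $x,w,y$.

For a selfadjoint $X\in\mathcal R$ consider the unitary
$$G=\begin{pmatrix}\cos X&-\sin X\\ \sin X&\cos X\end{pmatrix},$$
and let $\Phi(X)$ be the upper left entry of $G^*A^2G$. If $A^2=B_0$,
then $\Phi(X)$ is a scalar power series that begins with $r^2+2rhX$.
Estimating the series term by term, we see that in general the map
$$\Psi(X)=X-\frac{\Phi(X)-N^*N}{2rh}$$
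has Lipschitz constant $O(\sqrt\delta)$ on the ball
$\|X\|\leq\sqrt\delta$ of selfadjoint elements, and that
$\|\Psi(0)\|=O(\delta)$. For small $\delta$ it is a contraction of this
ball. Let $X$ be its fixed point.

The matrix $B=G^*A^2G$ satisfies $B_{11}=N^*N$ and
$\|B-B_0\|=O(\sqrt\delta)$. Put
$$T=\begin{pmatrix}N&(N^*)^{-1}B_{12}\\0&S\end{pmatrix},\qquad
S=(B_{22}-B_{21}B_{11}^{-1}B_{12})^{1/2}.$$
Then $T^*T=B$, so $GTG^*=UA$ for a unitary $U$. This splits off $\nu$.
The remainder is unitarily equivalent to $S$, and
$\|S^2-d^2\|=O(\sqrt\delta)$.
\end{proof}

\begin{lemma}\label{chain}
Let $x<w<y$. There is $\delta=\delta(x,w,y)>0$ such that, for every pair
$(A,\nu)$ which is $\delta$-close to $(x,w,y)$, a measure $\theta\nu$
with $1/8\leq\theta\leq1/2$ can be split off from $A$ so that the
remaining pair $(A',(1-\theta)\nu)$ is regular.
\end{lemma}
\begin{proof}
We may assume that $\nu$ has mass $1$. Write $\{x,y\}=\{u,v\}$, where
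$|u-w|\leq|v-w|$, and put
$$\gamma=\frac{v-w}{w-u}\geq1,\qquad n=\lceil\gamma\rceil,\qquad
m=\frac1{4(1+\gamma)},\qquad\theta=nm.$$
Since $\gamma\leq n\leq2\gamma$, we have $1/8\leq\theta\leq1/2$. Let
$p_u$ and $p_v$ be the spectral projections of $\log A$ for the parts of
the spectrum near $u$ and $v$. By (b),
$$\tau(p_v)=4m+O(\delta),\qquad\tau(p_u)=4\gamma m+O(\delta).$$
So for small $\delta$ we can choose orthogonal projections $f_0\leq p_v$
and $f_1,\dots,f_n\leq p_u$ of trace $m$ that commute with $A$, and the
unused parts of $p_u$ and $p_v$ have trace at least $m$.

Put $v_j=v-j(w-u)$. For $j<n$ the number $w$ lies strictly between $u$
and $v_j$, and $u+v_j-w=v_{j+1}$. Let $S_0=Af_0$. For $j=0,\dots,n-1$ we
use Lemma~\ref{two} to split off $m\nu$ from $S_j\oplus Af_{j+1}$, and
we call the remainder $S_{j+1}$. To justify these steps, put
$\delta_n=1$, and let $\delta_j$ be given by Lemma~\ref{two} for the
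three numbers $u,w,v_j$ and $\eps=\delta_{j+1}$. If
$\delta\leq\min\delta_j$, then $\|\log S_j-v_j\|\leq\delta_j$ by
induction. Altogether we have split off $\theta\nu$, with remainder
$$A'=S_n\oplus A(1-f_0-\dots-f_n).$$

The new pair satisfies (b) by (\ref{det}). Let $D_1$ be its defect. For
$c\geq w+\delta$ it is clear that $D_1(c)\geq0$. For $c\leq w-\delta$
condition (b) gives $D_1(c)=\tau((c-\log A')_+)\geq0$. For
$|c-w|\leq\delta$ the unused part of the spectrum near $y$ gives
$$D_1(c)\geq m(y-w-2\delta)-2\delta,$$
which is positive for small $\delta$. Thus the new pair is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
Assume that $\nu$ has mass $1$. Decompose the pair by
Proposition~\ref{cut}, using the function $\delta$ of Lemma~\ref{chain}.
Split off the whole measure from each scalar summand, and apply
Lemma~\ref{chain} to the other summands. In this way we split off a part
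of $\nu$ that has at least $1/8$ of its mass. The remaining pair is a
direct sum of regular pairs, so it is regular. It has nonzero
determinant by (b), because its measure is dominated by $\nu$.

Now iterate. If nothing remains after finitely many steps, we are done.
Otherwise we obtain unitaries $U_n$ and increasing projections $P_n$
such that $P_n$ is invariant for $U_nA$, and
$$\mu_{U_nAP_n}\leq\nu,\qquad\tau(1-P_n)\leq(7/8)^n,\qquad
U_{n+1}=(P_n+V_n)U_n,$$
where $V_n$ is a unitary in the corner of $1-P_n$. Then
$\|U_{n+1}-U_n\|_2\leq2(7/8)^{n/2}$. The unitary group of a finite
factor is complete in the norm $\|X\|_2=\tau(X^*X)^{1/2}$, so $U_n$
converges to a unitary $U$. For $k\geq n$ we have $U_kAP_n=U_nAP_n$, and
hence $UAP_n=U_nAP_n$. By (B2), both $\mu_{UA}$ and $\nu$ dominate the
measure $\mu_{U_nAP_n}$, whose mass tends to $1$. Thus $\mu_{UA}=\nu$.
\end{proof}

\section{Operators with zero determinant}\label{zero}
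If $A$ has zero determinant, then $\nu$ may have an atom at the origin.
We realize this atom by iterating weighted cyclic permutations. We
write $\spr$ for the spectral radius.

\begin{prop}\label{qn}
Let $S\in q\M q$. There is a unitary $U\in q\M q$ such that $US$ is
quasinilpotent if and only if $S$ has zero determinant.
\end{prop}
\begin{proof}
The condition is necessary by (B1). Suppose that it holds, put $A=|S|$,
and let $\eps>0$. Cut $(0,\tau(q))$ into $n\geq2$ equal intervals
$e_1,\dots,e_n$. The upper Riemann sums of the nonincreasing function
$\beta$ tend to $\int\beta=-\infty$, so for large $n$ we have
$\prod\|Ae_i\|\leq\eps^n$. Choose a unitary $Z$ with $Ze_iZ^*=e_{i+1}$,
where $e_{n+1}=e_1$, and a unitary $V$ with $VS=ZA$.

Put $S'=(ZA)^ne_1\in e_1\M e_1$. This is the product of the unitary
$Z^ne_1$ and the operators $Z^{1-i}Ae_iZ^{i-1}$, $i=n,\dots,1$. Hence
$\|S'\|\leq\eps^n$, and $S'$ has zero determinant by (B1). For a unitary
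$W\in e_1\M e_1$ the operator $T=(W+q-e_1)VS$ satisfies
$Te_i=e_{i+1}Te_i$. So $T^n$ is block diagonal, and its blocks are the
cyclic rearrangements of the product $(Te_n)\cdots(Te_1)=WS'$. They have
the same spectral radius, and therefore
\begin{equation}\label{radius}
\spr\big((W+q-e_1)VS\big)^n=\spr(WS').
\end{equation}

Repeat this construction with $S'$ in place of $S$. Starting from
$q_0=q$ and $S_0=S$, we obtain integers $n_k\geq2$, projections
$q_k\leq q_{k-1}$ with $\tau(q_k)=\tau(q_{k-1})/n_k$, unitaries $V_k$ in
the corner of $q_{k-1}$, and operators $S_k$ in the corner of $q_k$. At
step $k$ we take $\eps=k^{-n_1\cdots n_{k-1}}$, so that
$\|S_k\|\leq k^{-n_1\cdots n_k}$. Extend each $V_k$ by the identity on
$q-q_{k-1}$. Since $\sum\|V_k-q\|_2<\infty$, the limits
$W_k=\lim_jV_j\cdots V_{k+1}$ exist. The unitary $W_k$ is the identity
on $q-q_k$, and $W_{k-1}=W_kV_k$. By (\ref{radius}),
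$$\spr(W_0S)^{n_1\cdots n_k}=\spr(W_kS_k)\leq\|S_k\|.$$
Thus $\spr(W_0S)\leq1/k$ for all $k$.
\end{proof}

\begin{thm}\label{all}
Every regular pair $(A,\nu)$ is realizable.
\end{thm}
\begin{proof}
By Theorem~\ref{reg} we may assume that $\int\beta=-\infty$. Let $\nu$
have mass $1$, and keep the notation of Lemma~\ref{discrete}. Put
$L=\sum m_k=1-\nu(\{0\})$. The inequalities (\ref{star}) involve only
the values of $\beta$ on $(0,L)$, and they show that these values are
finite.

Suppose first that $A$ is injective. If $L=1$, put $\Omega=(0,1)$. If
$L<1$, cut $(L,1)$ into infinitely many consecutive intervals, on each
of which the integral of $\beta$ is at most $-1$. Remove every second
one from $(0,1)$, and call the remaining set $\Omega$. In both cases
$\int_\Omega\beta=-\infty$, and Lemma~\ref{window} gives sets $E_k$ with
$\int_{E_k}\beta=m_kw_k$. Let $E=\bigcup E_k$. By
Lemma~\ref{discrete}(ii) and Theorem~\ref{reg}, the pair
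$(A1_E,\sum\nu_j)$ is realizable. The complement of $E$ has measure
$\nu(\{0\})$. If $L<1$, it contains the removed intervals, so the
corresponding part of $A$ has zero determinant. By Proposition~\ref{qn}
this part realizes the atom at $0$.

Now suppose that the kernel projection of $A$ has trace $\kappa>0$.
Divide each $\nu_j$ and $\rho_j$ into finitely many equal summands of
mass at most $\kappa/2$. This preserves both parts of
Lemma~\ref{discrete}. Apply Lemma~\ref{window} with $\Omega=(0,L)$, and
define a function $G$ on $(0,L)$ by
$$\log G=w_k-\frac1{m_k}\int_{E_k}\beta\quad\text{on }E_k.$$
Then $0<G\leq1$. Let $q_j$ be the projection $\bigcup_{k\in I_j}E_k$. By
Lemma~\ref{discrete}(ii) and Theorem~\ref{reg}, the pairs
$(AGq_j,\nu_j)$ are realizable. Since $\tau(q_j)\leq\kappa/2$, we can
collect them into finitely many realizable pairs $(AGp_i,\sigma_i)$,
$1\leq i\leq n$, with $\tau(p_i)\leq\kappa$.

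Let $U_1$ realize $(AGp_1,\sigma_1)$. Choose a projection $f$ under the
kernel projection of $A$ with $\tau(f)=\tau(p_1)$, and identify the
corner of $p_1+f$ with $M_2(p_1\M p_1)$. There
$A(p_1+f)=\diag(Ap_1,0)$. For the unitary
$$\Gamma=\begin{pmatrix}G&\sqrt{1-G^2}\\-\sqrt{1-G^2}&G\end{pmatrix},$$
whose entries are restricted to $p_1$, the operator
$\Gamma\diag(U_1,1)A(p_1+f)$ is unitarily equivalent to
$$\diag(U_1Ap_1,0)\,\Gamma=
\begin{pmatrix}U_1AGp_1&*\\0&0\end{pmatrix}.$$
So we can split off $\sigma_1$ from $A$. The remainder is the direct sum
of $A(1-p_1-f)$ and the zero operator on a projection of trace
$\tau(f)$. It agrees with $A$ on $p_2,\dots,p_n$, and its kernel again
has trace $\kappa$. In the same way we split off
$\sigma_2,\dots,\sigma_n$. The last remainder lies in a corner of trace
$\nu(\{0\})$ and has a nonzero kernel, so Proposition~\ref{qn} applies
to it.
\end{proof}

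\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary by Proposition~\ref{necessary}. Suppose
that they hold. By (c), the pair $(Aq,\nu|_{\{|z|\in C\}})$ is
realizable. If $q\neq1$, consider the complementary pair $A_1=A(1-q)$,
$\nu_1=\nu|_{\{|z|\notin C\}}$. By Theorem~\ref{all} it is enough to
show that this pair is regular.

By Lemma~\ref{contact} its defect is $D$, so it satisfies (a). On
$\{D=0\}$ the measure $\tilde\nu_1$ is carried by the logarithms of the
eigenvalues of $A$, which form a countable set. To check (b), write
$$D(c)=\tau\big(\max(\log A_1,c)\big)-\int\max(\ell,c)\,d\nu_1$$
and let $c\to-\infty$. If $\tau(\log A_1)=-\infty$, then $D\geq0$ forces
$\int\ell\,d\nu_1=-\infty$. Otherwise $D(c)$ tends to
$\tau(\log A_1)-\int\ell\,d\nu_1$, and we must show that this limit is
zero. If $A$ has nonzero determinant, this follows from the same formula
for $(A,\nu)$ and condition (b). If $A$ has zero determinant, then so
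does $Aq$. In this case $C$ accumulates at $0$, so $D$ vanishes along a
sequence tending to $-\infty$, and the limit is again zero.
\end{proof}

Except in Proposition~\ref{qn}, our construction does not control the
spectrum of $UA$, which in general can be larger than the support of the
Brown measure. We do not know which spectra occur for given $A$ and
$\nu$.

\end{document}
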